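\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\G{\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Smoothness of isospectral spaces]{Smoothness of the isospectral spaces of Hermitian matrices with a prescribed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayzenberg and Buchstaber asked whether the Hermitian matrices with a fixed simple spectrum and with zeros prescribed by a graph form a smooth manifold which is independent of the spectrum. This is known to hold for indifference graphs and stars, and to fail for cycles of length at least four. We settle the question for all trees: the answer is positive exactly when at most one vertex has degree greater than two. Every other tree has an isospectral space which is not even a topological manifold. We also settle the question for all diamond-free, all claw-free and all $P_4$-free graphs, by a list of forbidden induced subgraphs.
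\end{abstract}

\maketitle

\section{Introduction}

Isospectral spaces are spaces of Hermitian matrices with prescribed eigenvalues and prescribed zeros. For a graph $\G$ with $n$ vertices and a simple spectrum $\lambda=(\lambda_1<\cdots<\lambda_n)$, the space $Y_\G(\lambda)$ consists of the Hermitian matrices with spectrum $\lambda$ whose off-diagonal entries vanish outside the edges of $\G$. By Sard's theorem it is smooth for almost all $\lambda$. Ayzenberg and Buchstaber asked in \cite[\S2]{AB2} whether it is smooth for every $\lambda$, with diffeomorphism type independent of $\lambda$. Our aim is to decide this for every tree (Theorem \ref{trees}) and for three further classes of graphs (Theorem \ref{classes}).

\medskip

When $\G$ is a path, $Y_\G(\lambda)$ is the manifold of isospectral tridiagonal matrices \cite{Tom, BFR}. Ayzenberg and Buchstaber obtained a positive answer for all indifference graphs \cite{AB1}, whose isospectral spaces are the twins of regular semisimple Hessenberg varieties, and for stars \cite{AB2}. On the other hand, Ayzenberg \cite{Ayz} found singular isospectral spaces for cycles. The problem is therefore to tell which graphs have a positive answer. Trees form the basic case, since they are the connected graphs for which the natural torus action on $Y_\G(\lambda)$ has orbits of half the dimension.

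The underlying transversality condition is known in the inverse eigenvalue problem of graphs as the strong spectral property \cite{BFH}. Lin, Oblak and \v{S}migoc \cite{LOS} determined the trees all of whose matrices have this property, whatever the multiplicities of the eigenvalues. That requirement is stronger than the one here, and it excludes even the star with four leaves.

\medskip

A tree is called a \emph{spider} if at most one of its vertices has degree greater than two. In this paper, we prove that for a tree $\G$,
\[Y_\G(\lambda)\text{ is a manifold for all simple }\lambda \quad\Longleftrightarrow\quad \G\text{ is a spider},\]
and that the isospectral spaces of a spider are smooth and all diffeomorphic. The minimal trees which are not spiders are the \emph{double brooms} $D_n$, $n\ge 6$, obtained by attaching two leaves to each end of a path with $n-4$ vertices. We find all their singularities (Propositions \ref{walls} and \ref{cone}). Namely, $Y_{D_n}(\lambda)$ is singular if and only if one of the functions
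\begin{equation}\label{F}
F_i(\lambda):=\Bigl(\sum_{r<i}-\sum_{r>i+1}\Bigr)\frac{|(\lambda_r-\lambda_i)(\lambda_r-\lambda_{i+1})|^{3/2}}{\prod_{s\ne r}|\lambda_r-\lambda_s|},\qquad 2\le i\le n-2,
\end{equation}
vanishes, and the singularity is then a cone over $S^{i-1}\times S^{n-i-1}$, times a torus.

The positive results come from a condition on traces which survives the addition of a vertex (Proposition \ref{glue}). For the double brooms, we compare $Y_{D_n}(\lambda)$ with a space of tridiagonal matrices by rotating the pair of leaves at each end.

\medskip

For a graph which has no induced diamond, or no induced claw, or no induced path on four vertices, we show that the only obstructions are the cycles of length at least four, the double brooms and two graphs on six vertices. This covers all bipartite graphs, block graphs and line graphs. We do not obtain a classification for arbitrary graphs, and Remark \ref{general} shows that our criterion does not extend to them as it stands.

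\medskip

We proceed in the following order. In \S\ref{S2}, we describe the critical points of the spectrum map. In \S\ref{S3}, we construct graphs for which there are none, and in \S\ref{S4}, we study the singular examples. The classification is completed in \S\ref{S5}.

\medskip

All graphs are finite and simple. All components of a manifold are required to have the same dimension, and a subset of a real vector space is called \emph{smooth} if it is a smooth submanifold.

\bigskip

\section{Isospectral spaces}\label{S2}

In this section, we fix the notation and give one test for smoothness and one for singularity.

\subsection{Definitions}
Let $\G$ be a graph with $n$ vertices and with edge set $E$. Rows and columns of matrices are indexed by the vertices.

\begin{definition}
Let $\cH_\G$ be the real vector space of Hermitian matrices $A$ such that $A_{ij}=0$ whenever $i\neq j$ are not adjacent. Let $\cH_\G^\circ\subset \cH_\G$ be the open subset of matrices with simple spectrum. The \emph{spectrum map}
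\[\sigma:\cH_\G^\circ\longrightarrow \{\lambda\in\RR^n:\lambda_1<\cdots<\lambda_n\}\]
sends a matrix to its eigenvalues, and its fibers $Y_\G(\lambda):=\sigma^{-1}(\lambda)$ are the \emph{isospectral spaces} of $\G$. We say that $\G$ is \emph{submersive} if $\sigma$ has no critical points.
\end{definition}

The map $\sigma$ is real analytic and proper. It is invariant under conjugation by the torus $T$ of diagonal unitary matrices. We have $\dim \cH_\G=n+2|E|$, and $\sigma$ is a submersion at the diagonal matrices. Hence if $Y_\G(\lambda)$ is smooth, its dimension is $2|E|$.

Let $\cH_\G^\perp$ be the orthogonal complement of $\cH_\G$ in the space of Hermitian matrices, with respect to the form $\tr(XY)$. It consists of the Hermitian matrices which vanish on the diagonal and on the edges of $\G$.

\subsection{Critical points}
The first lemma is standard (cf.~\cite{BFH}).

\begin{lemma}\label{crit}~
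\begin{enumerate}
\item A matrix $A\in \cH_\G^\circ$ is a critical point of $\sigma$ if and only if it commutes with a nonzero $X\in\cH_\G^\perp$. Such an $X$ is a real polynomial in $A$.
\item If $\G$ is submersive, the spaces $Y_\G(\lambda)$ are smooth and $T$-equivariantly diffeomorphic to each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_1,\cdots,P_n$ be the spectral projections of $A$. Then
\begin{equation}\label{dlambda}
d\lambda_r(B)=\tr(P_rB)\qquad\text{for }B\in\cH_\G,
\end{equation}
so that $\sum c_r\,d\lambda_r=0$ if and only if $\sum c_rP_r\in\cH_\G^\perp$. As the spectrum is simple, the real linear combinations of the $P_r$ are exactly the Hermitian matrices commuting with $A$, and they are real polynomials in $A$. This gives (1). For (2), apply Ehresmann's theorem with the $T$-invariant connection given by the orthogonal complements of the fibers.
\end{proof}

A critical point need not be a singular point of its fiber. We will detect singularities by second order terms.

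\begin{lemma}\label{test}
Let $\G'$ be an induced subgraph of $\G$ with $m$ vertices, and let $A\in\cH_{\G'}^\circ$ be a point where $d\sigma$ has rank $m-r$. Suppose that $\Phi$ is a smooth function of the $m$ eigenvalues such that
\[\Phi(A+B)=\Phi(A)+Q(B)+O(|B|^3)\qquad\text{for }B\in\cH_{\G'},\]
where $Q$ is a quadratic form which is definite on a subspace $L\subset\ker d\sigma$ with $\dim L>r$. Then $Y_\G(\lambda)$ is not smooth for some $\lambda$.
\end{lemma}
\begin{proof}
Choose a diagonal matrix $D$ so that $\tilde A=A\oplus D\in\cH_\G$ has a simple spectrum $\lambda$. Regard $\Phi$ as a function near $\tilde A$ through the $m$ eigenvalues close to those of $A$. By \eqref{dlambda}, we have $d\Phi=0$ on $\cH_\G$ at $\tilde A$, and $d\sigma$ has rank $n-r$ there. Its kernel $K$ has dimension $2|E|+r$ and contains $L$.

If $Y_\G(\lambda)$ were smooth, its tangent space at $\tilde A$ would have codimension $r$ in $K$, and so it would contain a nonzero $B\in L$. The function $\Phi$ is constant on a curve in $Y_\G(\lambda)$ with velocity $B$. Since $d\Phi=0$, differentiating twice gives $Q(B)=0$, a contradiction.
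\end{proof}

\bigskip

\section{Graphs with smooth isospectral spaces}\label{S3}

In this section, we construct submersive graphs by adding one vertex at a time. A principal submatrix of a matrix with simple spectrum may have multiple eigenvalues, so we work with a condition that refers to all spectra.

\subsection{Traceless graphs}

\begin{definition}
A graph $\G$ is \emph{traceless} if $\tr(XA^k)=0$ for all $k\ge0$ whenever $A\in\cH_\G$ and $X\in\cH_\G^\perp$ commute.
\end{definition}

\begin{lemma}\label{traceless}
A traceless graph is submersive. A disjoint union of traceless graphs is traceless.
\end{lemma}
\begin{proof}
Let $\G$ be traceless. If $X\in\cH_\G^\perp$ is a polynomial in $A\in \cH_\G$, then $\tr(X^2)=0$ and so $X=0$. Now use Lemma \ref{crit} (1). For a disjoint union, $A$ is block diagonal and each diagonal block of $X$ commutes with the corresponding block of $A$. Only these blocks contribute to $\tr(XA^k)$.
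\end{proof}

\subsection{Adding a vertex}
An \emph{indifference order} on a graph is a total order on its vertices such that whenever $i<j<k$ and $i$ is adjacent to $k$, the vertex $j$ is adjacent to both $i$ and $k$. An \emph{indifference graph} is a graph which admits such an order.

\begin{proposition}\label{glue}
Let $v$ be a vertex of $\G$. Suppose that each connected component $C$ of $\G-v$ satisfies one of the following.
\begin{enumerate}
\item $C$ is traceless and all its vertices are adjacent to $v$.
\item $C$ has an indifference order in which the neighbors of $v$ form an initial segment.
\end{enumerate}
Then $\G$ is traceless.
\end{proposition}
\begin{proof}
Let $A\in\cH_\G$ and $X\in\cH_\G^\perp$ commute. Putting $v$ first, we write
\[A=\begin{pmatrix} d&w^*\\ w&J\end{pmatrix},\qquad X=\begin{pmatrix}0&\xi^*\\ \xi&Z\end{pmatrix}.\]
The vector $w$ is supported on the neighbors of $v$, and $\xi$ on the remaining vertices. The equation $AX=XA$ gives
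\begin{equation}\label{comm}
JZ-ZJ=\xi w^*-w\xi^*\qquad\text{and}\qquad Zw=(J-d)\xi.
\end{equation}
We claim that for every function $f$ on the spectrum of $J$,
\begin{equation}\label{claim}
w^*f(J)\,\xi=0\qquad\text{and}\qquad \tr\bigl(Zf(J)\bigr)=0.
\end{equation}

The matrix $J$ is block diagonal, with one block for each component $C$. Both expressions in \eqref{claim} are sums over the components, and the first equation in \eqref{comm} holds for each diagonal block. In proving the claim we use only this equation, so we may let $J,Z,w,\xi$ stand for their blocks on a single $C$.

In case (1), we have $\xi=0$. Hence $Z\in\cH_C^\perp$ commutes with $J\in\cH_C$, and \eqref{claim} holds.

In case (2), write $Z=N+N^*$ with $N$ strictly upper triangular. If $N_{kj}\ne0$, then $k<j$ and $k$ is not adjacent to $j$. By the definition of an indifference order, all neighbors of $k$ are then smaller than $j$, and all neighbors of $j$ are greater than $k$. Therefore $JN$ and $NJ$ are strictly upper triangular. So is $w\xi^*$, because the neighbors of $v$ come first. Taking the upper triangular part of the first equation in \eqref{comm}, we obtain
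\[JN-NJ=-w\xi^*.\]
In terms of the spectral projections $P_\theta$ of $J$, this reads
\begin{equation}\label{blocks}
(\theta-\theta')\,P_\theta NP_{\theta'}=-(P_\theta w)(P_{\theta'}\xi)^*.
\end{equation}
For $\theta=\theta'$, we find that $P_\theta w=0$ or $P_\theta\xi=0$, which proves the first half of \eqref{claim}. Order the eigenvalues so that those with $P_\theta w\neq0$ come first. By \eqref{blocks}, a block $P_\theta NP_{\theta'}$ with $\theta\ne\theta'$ vanishes unless $P_\theta w\neq 0$ and $P_{\theta'}w=0$. Hence $N$ is block triangular with respect to the eigenspaces of $J$. As $N$ is nilpotent, so are its diagonal blocks, and $\tr(ZP_\theta)=2\re\tr(NP_\theta)=0$. This proves the claim.

We return to the full matrices. For real $z\gg0$, let $G=(z-J)^{-1}$. The Schur complement formula gives
\[(z-A)^{-1}=\begin{pmatrix}0&0\\0&G\end{pmatrix}+\frac{uu^*}{z-d-w^*Gw},\qquad u=\begin{pmatrix}1\\ Gw\end{pmatrix}.\]
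By \eqref{claim}, we have $\tr(ZG)=0$ and $w^*G\xi=\xi^*Gw=0$, so that
\[\tr\bigl(X(z-A)^{-1}\bigr)=\frac{w^*GZGw}{z-d-w^*Gw}.\]
From \eqref{comm}, we get $ZG=GZ-G(\xi w^*-w\xi^*)G$ and hence
\[ZGw=G\,(J-d-w^*Gw)\,\xi.\]
Thus $w^*GZGw=0$ by \eqref{claim}. Expanding $\tr(X(z-A)^{-1})=0$ in powers of $z^{-1}$ completes the proof.
\end{proof}

\begin{example}\label{good}
The following graphs are traceless by Proposition \ref{glue}.
\begin{enumerate}
\item An indifference graph, with $v$ its first vertex.
\item A spider, with $v$ a vertex of maximal degree.
\item A graph with a vertex $v$ adjacent to all others, if $\G-v$ is traceless.
\end{enumerate}
In (3), note that an induced subgraph of a traceless graph is traceless, as one sees by extending $A$ and $X$ by zero. In particular, we recover the smoothness theorems of \cite{AB1} and \cite{AB2}.
\end{example}

\begin{remark}
The treatment of $N$ in case (2) is an instance of the known fact that two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{Gur}.
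\end{remark}

\bigskip

\section{Singular isospectral spaces}\label{S4}

In this section, we determine the singularities for the double brooms, and then treat the cycles and two graphs on six vertices.

\subsection{Coordinates for a double broom}
Let $n\ge6$ and $N=n-2$. We label $D_n$ so that it consists of the path $2,3,\cdots,N-1$, the leaves $1',1''$ attached to $2$, and the leaves $N',N''$ attached to $N-1$.

Let $\cH^+\subset\cH_{D_n}$ be the set of real matrices with positive entries on all edges. Since $D_n$ is a tree, conjugation identifies $T/U(1)\times\cH^+$ with the open set of matrices whose entries on the edges are all nonzero.

For $A\in\cH^+$, write $(A_{1'2},A_{1''2})=a_1(\cos\alpha,\sin\alpha)$ with $a_1>0$ and $0<\alpha<\pi/2$. We replace the basis vectors $e_{1'},e_{1''}$ by
\[e_0=-\sin\alpha\; e_{1'}+\cos\alpha\; e_{1''},\qquad e_1=\cos\alpha\; e_{1'}+\sin\alpha\; e_{1''},\]
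and we set $\rho=\cos2\alpha$ and $\delta=A_{1''1''}-A_{1'1'}$. We define $e_{N+1}$, $e_N$, $\rho'$ and $\delta'$ at the other end in the same way. (Rotations of this kind, applied to adjacent vertices, relate the isospectral spaces of different indifference graphs in \cite[\S4]{KL}.)

In the orthonormal basis $e_0,\cdots,e_{N+1}$, the matrix $A$ is tridiagonal. Its diagonal entries $b_0,\cdots,b_{N+1}$ and its off-diagonal entries $a_0,\cdots,a_N$ satisfy $a_1,\cdots,a_{N-1}>0$ and
\begin{equation}\label{ends}
\begin{aligned}
b_0&=b_1+\rho\delta, & a_0^2&=\tfrac14(1-\rho^2)\,\delta^2,\\
b_{N+1}&=b_N+\rho'\delta',\qquad & a_N^2&=\tfrac14(1-\rho'^2)\,\delta'^2.
\end{aligned}
\end{equation}
Let $J$ be its block on $e_1,\cdots,e_N$. Then $A\mapsto(J,\rho,\delta,\rho',\delta')$ is a diffeomorphism
\[\cH^+\cong\cJ\times\bigl((-1,1)\times\RR\bigr)^2,\]
where $\cJ$ is the set of real symmetric tridiagonal $N\times N$ matrices with positive off-diagonal entries. We call $A$ \emph{balanced} if $\rho=\delta=\rho'=\delta'=0$.

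For $J\in\cJ$, let $\mu_1<\cdots<\mu_N$ be its eigenvalues, and let $w_r$ and $w_r'$ be the squares of the first and last coordinates of a unit eigenvector for $\mu_r$. It is classical \cite{Mos} that $J\mapsto(\mu,w)$ is a diffeomorphism from $\cJ$ onto
\[\{\mu_1<\cdots<\mu_N\}\times\Bigl\{w_r>0,\ \sum w_r=1\Bigr\}.\]
With $\pi_r=\prod_{s\ne r}|\mu_r-\mu_s|$, we have
\begin{equation}\label{weights}
b_1=\sum_r\mu_rw_r,\qquad b_N=\sum_r\mu_rw_r',\qquad w_rw_r'=\frac{(a_1\cdots a_{N-1})^2}{\pi_r^2}.
\end{equation}
The last identity follows by taking residues of the $(1,N)$ entry of $(z-J)^{-1}$, which is $a_1\cdots a_{N-1}/\det(z-J)$.

\subsection{Singularities for a double broom}

\begin{lemma}\label{balanced}
Every critical point of $\sigma$ on $\cH^\circ_{D_n}$ is $T$-conjugate to a balanced matrix.
\end{lemma}
\begin{proof}
Let $A$ be a critical point and let $X\neq 0$ be as in Lemma \ref{crit} (1). If $A$ vanished on an edge, the same $X$ would make it a critical point for the graph obtained by deleting this edge. That graph is a disjoint union of spiders, and so it is submersive. We may therefore assume that $A\in\cH^+$, and then $X$ is real.

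Likewise, if $X_{1'1''}=0$, then $A$ would be a critical point for the graph obtained by adding the edge $1'1''$. That graph is traceless by Proposition \ref{glue} with $v=N-1$. Hence $X_{1'1''}\neq0$.

The $(1',1'')$ entry of $XA-AX$ is $\delta X_{1'1''}$, so $\delta=0$. Then $e_0$ is an eigenvector of $A$, and hence of $X$. The coordinates of $Xe_0$ at $1'$ and $1''$ are $X_{1'1''}(\cos\alpha,-\sin\alpha)$. They are proportional to $(-\sin\alpha,\cos\alpha)$ only if $\rho=0$. The same argument applies to the other end.
\end{proof}

\begin{proposition}\label{walls}
A simple spectrum $\lambda$ is a critical value of $\sigma$ for $D_n$ if and only if $F_i(\lambda)=0$ for some $2\le i\le n-2$, where $F_i$ is defined by \eqref{F}. In this case $i$ is unique, and the critical points in $Y_{D_n}(\lambda)$ form two $T$-orbits which are interchanged by reversing the graph.
\end{proposition}
\begin{proof}
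Let $A$ be a balanced matrix with simple spectrum $\lambda$. By \eqref{ends}, its eigenvalues are $\mu_1,\cdots,\mu_N$ together with the numbers $\theta=b_1(A)$ and $\theta'=b_N(A)$. Let $\hat\mu_r$, $\hat\theta$, $\hat\theta'$ be the corresponding eigenvalues of the matrices near $A$. They are smooth functions of $(J,b_0,b_{N+1},a_0^2,a_N^2)$ which reduce to $\mu_r$, $b_0$, $b_{N+1}$ when $a_0^2=a_N^2=0$. By \eqref{ends}, we thus have
\begin{equation}\label{expand}
\hat\mu_r\equiv\mu_r,\qquad \hat\theta\equiv b_1+\rho\delta,\qquad \hat\theta'\equiv b_N+\rho'\delta'
\end{equation}
modulo the ideal of smooth functions generated by $\delta^2$ and $\delta'^2$. Hence $A$ is critical if and only if $db_1$ and $db_N$ are linearly dependent on the subspace $\{d\mu=0\}$. On this subspace, \eqref{weights} gives
\begin{equation}\label{db}
db_1=\sum_r(\mu_r-\theta)\,w_r\,d\log w_r,\qquad db_N=-\sum_r(\mu_r-\theta')\,w_r'\,d\log w_r.
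\end{equation}
Both coefficient vectors are nonzero and have sum zero, while the only relation among the $d\log w_r$ is $\sum w_r\,d\log w_r=0$. Therefore $db_1$ and $db_N$ are nonzero, and $A$ is critical if and only if
\begin{equation}\label{prop}
(\mu_r-\theta)\,w_r=c\,(\mu_r-\theta')\,w_r'\qquad\text{for all }r
\end{equation}
with a constant $c\ne0$.

Suppose that \eqref{prop} holds. Multiplying by $\mu_r$ and summing over $r$, we get
\[\sum_r(\mu_r-\theta)^2w_r=c\sum_r(\mu_r-\theta')^2w_r',\]
so that $c>0$. Hence no $\mu_r$ lies between $\theta$ and $\theta'$. As $\mu_1<\theta<\mu_N$, we have $\{\theta,\theta'\}=\{\lambda_i,\lambda_{i+1}\}$ for some $2\le i\le n-2$. Let
\[k_r=\frac{\sqrt{(\mu_r-\theta)(\mu_r-\theta')}}{\pi_r},\qquad\text{so that}\qquad F_i(\lambda)=\sum_{\mu_r<\theta}k_r-\sum_{\mu_r>\theta}k_r.\]
By \eqref{weights} and \eqref{prop}, the numbers $|\mu_r-\theta|\,w_r$ are proportional to $k_r$. This determines $A$ from $\lambda$ and $\theta$, and the identity $\sum(\mu_r-\theta)w_r=0$ becomes $F_i(\lambda)=0$.

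Conversely, suppose that $F_i(\lambda)=0$. Let $\theta,\theta'$ be $\lambda_i,\lambda_{i+1}$ in either order and let $\mu$ consist of the other eigenvalues. Define $J$ by taking $w_r$ proportional to $k_r/|\mu_r-\theta|$. By \eqref{weights}, $w_r'$ is proportional to $k_r/|\mu_r-\theta'|$. Hence $F_i(\lambda)=0$ gives $b_1=\theta$ and $b_N=\theta'$, and \eqref{prop} holds. The balanced matrix with block $J$ is thus a critical point with spectrum $\lambda$.

Finally, when $i$ is replaced by $i+1$ in \eqref{F}, the positive terms increase and one is added, while the negative terms decrease in absolute value and one is removed. So $F_i<F_{i+1}$ and $i$ is unique. The proposition now follows from Lemma \ref{balanced}.
\end{proof}

\begin{example}\label{exists}
Critical values exist for every $n\ge6$. Indeed, with the other eigenvalues fixed, $F_3\to+\infty$ as $\lambda_1\to\lambda_2$ and $F_3\to-\infty$ as $\lambda_n\to\lambda_{n-1}$. When $n$ is even, $F_{n/2}$ vanishes at $\lambda=(1,2,\cdots,n)$ by symmetry.
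\end{example}

\begin{proposition}\label{cone}
Suppose that $F_i(\lambda)=0$. Near each critical point, $Y_{D_n}(\lambda)$ is homeomorphic to the product of $\RR^{n-1}$ and the open cone over $S^{i-1}\times S^{n-i-1}$.
\end{proposition}
\begin{proof}
Let $A\in Y_{D_n}(\lambda)$ be a balanced critical point, and keep the notation above. The factor $\RR^{n-1}$ comes from $T/U(1)$, so it suffices to consider $Y_{D_n}(\lambda)\cap\cH^+$.

The differentials of $\hat\mu_1,\cdots,\hat\mu_N,\hat\theta$ are independent at $A$. Their common level set $W\subset \cH^+$ is therefore a manifold of dimension $n$ near $A$, and $Y_{D_n}(\lambda)\cap\cH^+$ is defined in $W$ by $\hat\theta'=\theta'$. By the Morse lemma, it is enough to show that the Hessian of $\hat\theta'|_W$ at its critical point $A$ is nondegenerate of signature $(n-i,i)$.

By \eqref{db} and \eqref{prop}, there are constants $c_r$ such that
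\[\Phi_0=b_N+c^{-1}b_1+\sum_rc_r\mu_r\]
has a critical point at $J\in\cJ$. The function $\Phi=\hat\theta'+c^{-1}\hat\theta+\sum c_r\hat\mu_r$ differs from $\hat\theta'$ by a constant on $W$. By \eqref{expand}, there are constants $\kappa,\kappa'$ such that
\[\Phi=\Phi_0+(c^{-1}\rho\delta+\kappa\delta^2)+(\rho'\delta'+\kappa'\delta'^2)\]
up to terms of order at least three at $A$. Each form in parentheses has signature $(1,1)$. The tangent space of $W$ is $T_JW_0\oplus\RR^4$, where $W_0\subset\cJ$ is the set of matrices with the same eigenvalues as $J$ and with $b_1=\theta$. On $W_0$, the function $\Phi_0$ differs from $b_N$ by a constant. It remains to show that the Hessian of $b_N|_{W_0}$ at $J$ has signature $(n-i-2,i-2)$.

Let $I_\pm=\{r:\pm(\mu_r-\theta)>0\}$, so that $|I_+|=n-i-1$ and $|I_-|=i-1$. On $W_0$, let $x_r$ be proportional to $|\mu_r-\theta|\,w_r$ and normalized by
\[\sum_{r\in I_+}x_r=\sum_{r\in I_-}x_r=1.\]
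These coordinates identify $W_0$ with a product of two open simplices. By \eqref{weights},
\[b_N-\theta'=g\cdot(f_+-f_-),\qquad f_\pm=\sum_{r\in I_\pm}\frac{k_r^2}{x_r},\]
where $g$ is a positive smooth function. The left side vanishes at $J$ together with its differential, so its Hessian is a positive multiple of that of $f_+-f_-$. Since $f_\pm$ has a positive definite Hessian on its simplex, which has dimension $|I_\pm|-1$, the assertion follows.
\end{proof}

\subsection{Cycles, the sun and the net}
The \emph{sun} is the cycle on $\ZZ/6$ with the three edges between even vertices added. The \emph{net} is a triangle with one leaf attached to each vertex. Singular spaces for cycles were found in \cite{Ayz}. We include a short proof in the form that we need.

\begin{proposition}\label{bad}
If $\G$ contains a double broom, a cycle of length at least four, the sun or the net as an induced subgraph, then $Y_\G(\lambda)$ is not smooth for some $\lambda$.
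\end{proposition}
\begin{proof}
We check the hypothesis of Lemma \ref{test} in each case.

\emph{Double brooms.} At a balanced critical point, which exists by Example \ref{exists}, we have $r=1$. The function $\Phi$ in the proof of Proposition \ref{cone} has a Hessian which is definite on a subspace of $\ker d\sigma$ of dimension $i\ge2$.

\emph{Cycles.} Let the vertices be $\ZZ/m$ with $m\ge4$, and let $S$ be the permutation matrix with $S_{j,j+1}=1$. Take
\[A=\omega S+\bar\omega S^{-1},\qquad |\omega|=1,\quad \omega^{2m}\ne1.\]
Its eigenvalues $2\re(\omega\zeta)$, where $\zeta^m=1$, are distinct, and its eigenvectors are $(\zeta^j)_j$. Write $b_j=B_{jj}$. By \eqref{dlambda}, $\ker d\sigma$ is defined by $\sum b_j=0$ and $\sum B_{j,j+1}=0$, so that $r=m-3$.

Let $\Phi(M)=\frac13\tr M^3-2\tr M$. Its differential at $A$ vanishes because $A^2-2=\omega^2S^2+\bar\omega^2S^{-2}$ is zero on the diagonal and on the edges. Its quadratic term is
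\[Q(B)=\tr(AB^2)=2\sum_j(b_j+b_{j+1})\re(\bar\omega B_{j,j+1}).\]
Let $L$ be defined by $B_{j,j+1}=\omega(b_j+b_{j+1})$ and $\sum b_j=0$, together with $\sum(-1)^jb_j=0$ if $m$ is even. Then $L\subset\ker d\sigma$, $\dim L\ge m-2$, and $Q=2\sum(b_j+b_{j+1})^2$ is positive definite on $L$.

\emph{The sun.} Take the same $A$ with $m=6$. Now $\ker d\sigma$ is defined by
\[\sum_j b_j=\sum_j B_{j,j+1}=\sum_j B_{j,j+2}=0,\]
so that $r=1$. Let $\Phi(M)=\frac14\tr M^4-\frac32\tr M^2$. Its differential at $A$ vanishes because $A^3-3A=(\omega^3+\bar\omega^3)S^3$ is zero on the diagonal and on the edges. For a diagonal matrix $B$, we have
\[Q(B)=\tfrac12\sum_jb_j^2+\sum_jb_jb_{j+1}.\]
The diagonal matrices with $b_j=\re(te^{\pi j\sqrt{-1}/3})$, $t\in\CC$, form a plane in $\ker d\sigma$ on which $Q=\sum b_j^2$.

\emph{The net.} Let $1,2,3$ be the triangle and let $j'$ be the leaf at $j$. The characteristic polynomial of a matrix $M$ is
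\[\chi=g_1g_2g_3-|M_{23}|^2g_1y_2y_3-|M_{31}|^2y_1g_2y_3-|M_{12}|^2y_1y_2g_3-\tau y_1y_2y_3,\]
where $y_j=z-M_{j'j'}$, $g_j=(z-M_{jj})y_j-|M_{jj'}|^2$ and $\tau=2\re(M_{12}M_{23}M_{31})$. Let $A$ have zero diagonal, $A_{jj'}=1$ and $A_{12}=A_{23}=A_{31}=\sqrt{-1}$. Then $\chi=(z^2-1)(z^4-5z^2+1)$ has simple roots.

The functions $M_{jj}$, $M_{j'j'}$, $\tau$, $|M_{jj'}|^2$, $|M_{jk}|^2$ have independent differentials at $A$. With $g=z^2-1$, the derivatives of $-\chi$ with respect to them are
\[z(g^2-z^2),\qquad z(g^2-z^2)-2zg,\qquad z^3,\qquad g^2-z^2,\qquad z^2g\]
respectively. These five polynomials are linearly independent, so $r=1$. They are annihilated by the linear form $\ell(\sum c_kz^k)=2c_0+c_2+c_4$, and we take $\Phi=\ell(\chi)$. If only the entries $M_{jj'}$ vary and $|M_{jj'}|^2=1+s_j$, then $\chi$ changes by
\[-(s_1+s_2+s_3)(g^2-z^2)+(s_1s_2+s_2s_3+s_3s_1)\,g-s_1s_2s_3.\]
Let $L\subset\ker d\sigma$ be the plane of matrices supported on the edges $jj'$, with real entries $t_j$ of sum zero. On $A+L$ we have $s_j=2t_j+t_j^2$. Since $\ell(g)=-1$, we find $Q=2\sum t_j^2$ on $L$.
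\end{proof}

\bigskip

\section{Classification}\label{S5}

In this section, we combine \S\ref{S3} and \S\ref{S4} to answer the question of Ayzenberg and Buchstaber for the graphs named in the introduction.

\subsection{Trees}

\begin{theorem}\label{trees}
For a tree $\G$, the following are equivalent, where $\lambda$ runs over all simple spectra.
\begin{enumerate}
\item $\G$ is a spider.
\item The spaces $Y_\G(\lambda)$ are smooth and $T$-equivariantly diffeomorphic to each other.
\item The spaces $Y_\G(\lambda)$ are homeomorphic to each other.
\item The spaces $Y_\G(\lambda)$ are topological manifolds.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) implies (2) by Example \ref{good} (2) and Lemmas \ref{traceless} and \ref{crit}. Clearly (2) implies (3), and (3) implies (4) by Sard's theorem.

Suppose that $\G$ is not a spider. The path between two vertices of degree at least three, with two more neighbors at each end, is an induced double broom $D_m$. Choose a critical point $A$ for $D_m$ by Example \ref{exists}, and a diagonal matrix $D$ such that $A\oplus D\in\cH_\G$ has a simple spectrum $\lambda$. Let $H\subset T$ be the group of matrices with entries $1$ on $D_m$ and $\pm1$ elsewhere. Near $A\oplus D$, the fixed point set of $H$ in $Y_\G(\lambda)$ is $Y_{D_m}(\sigma(A))\times\{D\}$. By Proposition \ref{cone}, its local cohomology over $\FF_2$ at this point is a shift of the reduced cohomology of a product of two spheres, and so it has total dimension three.

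On the other hand, Smith's theorem \cite[Chapter V, \S2]{Bor} states that if a finite $2$-group acts on a topological manifold, then each component of the fixed point set is a cohomology manifold over $\FF_2$. In particular, its local cohomology at every point has total dimension one. Hence $Y_\G(\lambda)$ is not a topological manifold, and (4) implies (1).
\end{proof}

Let $Y_\G^\RR(\lambda)\subset Y_\G(\lambda)$ be the set of real matrices. For these spaces, even two smooth fibers may differ.

\begin{corollary}
Theorem \ref{trees} holds for $Y_\G^\RR(\lambda)$, with $T$ replaced by $\{\pm1\}^n$. For odd $n\ge7$, there are two simple spectra for which the spaces $Y^\RR_{D_n}(\lambda)$ are smooth and have different Euler characteristics.
\end{corollary}
\begin{proof}
The spectral projections of a real matrix are real. By \eqref{dlambda}, such a matrix is critical for $\sigma$ if and only if it is critical for the restriction $\sigma_\RR$ of $\sigma$ to real matrices. The proof of Theorem \ref{trees} then applies, without the factor $\RR^{n-1}$ in Proposition \ref{cone}.

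Let $F_i(\lambda)=0$, and let $I$ be a short open segment through $\lambda$ along which only $\lambda_{i+1}$ varies. The coefficients of $\hat\theta$ and $\hat\theta'$ in $\Phi$ are both nonzero, so $\sigma_\RR$ is transversal to $I$. Hence $\lambda_{i+1}$ is a proper map from the $n$-dimensional manifold $\sigma_\RR^{-1}(I)$ to $I$. By Proposition \ref{walls}, its critical points over $\lambda$ are permuted transitively by the sign changes and the reversal of the graph. By the proof of Proposition \ref{cone}, one of them is nondegenerate. Thus all are nondegenerate of the same index, and there are no others if $I$ is short. As $n$ is odd, each of them changes the Euler characteristic of the level set by the same number $\pm2$.
\end{proof}

\subsection{Forbidden induced subgraphs}
The \emph{diamond} is the complete graph on four vertices with one edge deleted, the \emph{claw} is the star with three leaves, and $P_4$ is the path on four vertices. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$.

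\begin{theorem}\label{classes}
Let $\G$ be diamond-free, claw-free or $P_4$-free. Then the following are equivalent.
\begin{enumerate}
\item $Y_\G(\lambda)$ is smooth for every simple spectrum $\lambda$.
\item $\G$ has no induced subgraph which is a double broom, a cycle of length at least four, the sun or the net.
\item $\G$ is traceless.
\item $\G$ is submersive.
\end{enumerate}
When they hold, the $T$-equivariant diffeomorphism type of $Y_\G(\lambda)$ is independent of $\lambda$.
\end{theorem}
\begin{proof}
For any graph, (3) implies (4) by Lemma \ref{traceless}, (4) implies (1) by Lemma \ref{crit}, and (1) implies (2) by Proposition \ref{bad}. Suppose that (2) holds. To prove (3), we may assume by Lemma \ref{traceless} that $\G$ is connected.

A claw-free graph with no induced sun, net or cycle of length at least four is an indifference graph \cite{Rob, Weg}. It is traceless by Example \ref{good} (1).

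A connected $P_4$-free graph with no induced cycle of length four has a vertex adjacent to all others \cite{Wol}. It is traceless by Example \ref{good} (3) and induction on the number of vertices.

In a diamond-free graph with no induced cycle of length at least four, every block (that is, every maximal connected subgraph with no cut vertex of its own) is complete \cite{BM}. Recall that the blocks and the cut vertices form a tree under incidence. If a block contained three cut vertices, these and one neighbor of each outside the block would induce a net. Suppose that two vertices each belonged to at least three blocks. Take a shortest path between them and, at each end, a neighbor from each of two blocks containing no edge of the path. These vertices would induce a double broom. So the incidence tree has at most one node of degree greater than two, and such a node is a cut vertex.

Let $v$ be this cut vertex, or any cut vertex if there is no such node. (If $\G$ has no cut vertex, it is complete and hence traceless.) Each component of $\G-v$, together with $v$, is then a chain of blocks $B_1,\cdots,B_s$ with $v\in B_1$ and $B_t\cap B_{t+1}=\{c_t\}$. List its vertices in the order
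\[B_1\setminus\{v,c_1\},\quad c_1,\quad B_2\setminus\{c_1,c_2\},\quad c_2,\quad\cdots.\]
This is an indifference order in which the neighbors of $v$ come first. Hence $\G$ is traceless by Proposition \ref{glue}.
\end{proof}

\begin{remark}\label{general}
For arbitrary graphs, (2) does not imply (4). Let $\G$ have the vertices $u_1,u_2$ and $x_j,y_j$ for $j\in\ZZ/3$, and the edges $u_1u_2$, $u_kx_j$ and $x_jy_j$. No graph listed in (2) has two adjacent vertices with the same other neighbors. An induced copy of one of them would thus omit $u_1$ or $u_2$ and lie in a spider, which is impossible. So $\G$ satisfies (2).

Let $\eta$ be a primitive cube root of unity. Define $A\in \cH_\G$ by
\[A_{u_1u_1}=1,\qquad A_{u_2u_2}=-1,\qquad A_{u_kx_j}=\eta^{jk}/\sqrt3,\qquad A_{x_jy_j}=1,\]
with $A_{u_1u_2}$ and the other diagonal entries zero. After the Fourier transform in $j$, the matrix $A$ and a commuting matrix $X$ are given by
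\[\bigoplus_{\beta=\pm1}\begin{pmatrix}\beta&1&0\\1&0&1\\0&1&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}
\quad\text{and}\quad
\bigoplus_{\beta=\pm1}\begin{pmatrix}0&0&\beta\\0&\beta&-1\\ \beta&-1&0\end{pmatrix}\oplus\begin{pmatrix}0&2\\2&0\end{pmatrix}.\]
The spectrum of $A$ is simple, since each block has simple spectrum and the polynomials $z^3-2z\pm(z^2-1)$ and $z^2-1$ are pairwise coprime. The three lower right $2\times2$ blocks of $X$ add up to zero, so $X\in\cH_\G^\perp$. Hence $\G$ is not submersive. A characterization of all submersive graphs remains open.
\end{remark}

\end{document}
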